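\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{observation}[definition]{Observation}

\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\LTL}{\msf{LTL}}
\newcommand{\CTL}{\msf{CTL}}
\newcommand{\ATL}{\msf{ATL}}
\newcommand{\NP}{\msf{NP}}
\newcommand{\NL}{\msf{NL}}
\newcommand{\Learn}{\msf{Learn}}
\newcommand{\Pre}{\msf{Pre}}
\newcommand{\prop}{\msf{Prop}}
\newcommand{\Ut}{\msf{U}^{\msf{t}}}
\newcommand{\Bt}{\msf{B}^{\msf{t}}}
\newcommand{\Bl}{\msf{B}^{\msf{l}}}
\newcommand{\co}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\lX}{\mathbf{X}}
\newcommand{\lF}{\mathbf{F}}
\newcommand{\lG}{\mathbf{G}}
\newcommand{\lU}{\mathbin{\mathbf{U}}}
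\newcommand{\lR}{\mathbin{\mathbf{R}}}
\newcommand{\lW}{\mathbin{\mathbf{W}}}
\newcommand{\lM}{\mathbin{\mathbf{M}}}

\title{A Short Proof of the Complexity Classification\\ for Learning Temporal Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Passive learning asks for a small formula that agrees with given positive and negative examples. Bordais, Neider and Roy classified the complexity of this problem for LTL, CTL and ATL, according to the operators allowed and the number of agents. We give a short proof of their whole classification. One reduction covers all fourteen binary operators when their use is unbounded. A second one covers all the NP-hard cases when it is bounded, and one enumeration solves all the tractable cases. The same arguments settle two cases of two-agent ATL that were left as a conjecture.
\end{abstract}

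\section{Introduction}

Temporal logics describe how a system should behave over time: along one execution (LTL), along all its branches (CTL), or under the strategies of several agents (ATL). Good specifications are hard to write, so it is natural to infer them from examples. The underlying decision problem is \emph{passive learning}. One is given positive examples, negative examples and a bound $B$, and asks whether some formula of size at most $B$ tells the two kinds apart.

Bordais, Neider and Roy~\cite{BNR24,BNR25} determined the complexity of this problem. Their classification is shown in Table~\ref{tab:summary} and stated precisely in Theorem~\ref{thm:main}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Unbounded use of & \multicolumn{3}{c|}{Bounded use of binary operators}\\ \cline{3-5}
 & binary operators & $\lX\in\Ut$ & $\lX\notin\Ut\supseteq\{\lF,\lG\}$ & $\Ut=\{\lF\}$ or $\{\lG\}$\\ \hline
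$\LTL$ & $\NP$-c & $\msf L$ & $\msf L$ & $\msf L$\\ \hline
$\CTL$ & $\NP$-c & $\NP$-c & $\NL$-c & $\NL$-c\\ \hline
$\ATL^2$ & $\NP$-c & $\NP$-c & $\NP$-c & $\msf P$-c\\ \hline
$\ATL^\kappa$, $\kappa\ge3$ & $\NP$-c & $\NP$-c & $\NP$-c & $\NP$-c\\ \hline
\end{tabular}
\caption{The classification. $\Ut$ is the set of unary operators allowed, $\kappa$ is the number of agents, and ``-c'' means complete.}
\label{tab:summary}
\end{table}

\textbf{Our contribution is a short proof of every entry of Table~\ref{tab:summary}.} It uses no result of~\cite{BNR24,BNR25}, and it saves work in three places.
\begin{itemize}
\item For the left column, \cite{BNR24} gives five constructions, from two different source problems. We give one (Section~\ref{sec:unbounded}). It starts from \emph{exact} cover, so each example changes at most one argument of the intended formula. We then only need to know that this change flips the result.
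\item For the other $\NP$-hard entries, \cite{BNR24} gives three reductions, each with its own branching gadgets. We give one reduction, whose examples are essentially paths (Section~\ref{sec:hard}). Evaluating a formula on a path amounts to following one integer.
\item For the tractable entries, the case analyses on sequences of CTL operators are replaced by one inequality (Lemma~\ref{lem:finite}), which serves for LTL as well.
\end{itemize}
As a by-product, learning two-agent ATL with $\Ut=\{\lF,\neg\}$ or $\Ut=\{\lG,\neg\}$ is $\NP$-complete (Section~\ref{sec:neg}), as conjectured in~\cite{BNR24}.

\paragraph{Related Works.}
The closest work is of course~\cite{BNR24}, and we keep several of its ideas. These are spending the binary operators on extra propositions, using paths of self-looping states with alternating owners, encoding a choice by a third agent or by an inserted $\lG$, and the reduction from reachability. The normal forms in Proposition~\ref{prop:P} and the structure $D$ in Definition~\ref{def:red2} also come from there.

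The complexity of LTL learning was first studied by Fijalkow and Lagarde~\cite{FL21} and by Mascle, Fijalkow and Lagarde~\cite{MFL}. Reading a hitting set off the propositions of a small formula is their argument. Berlekamp, McEliece and van Tilborg~\cite{BMT78} used exact covers to handle parity constraints. Funk, Jung and Voellmer~\cite{FJV25} prove hardness for the description logic $\mathcal{ALC}$ by charging one extra operator for each element of a hitting set, and they transfer hardness by dualizing samples; we do both. Our path examples are related to supersequence problems~\cite{LT13}. Lemma~\ref{lem:finite} also follows from the much sharper work of Banakh et al.~\cite{Banakh} on Kuratowski monoids. We prove directly the little that we need.

\section{Definitions}
\label{sec:def}

We follow the setting of~\cite{BNR24}. All reductions use logarithmic space, and $[l]$ denotes $\{1,\dots,l\}$.

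\subsection{$\LTL$: syntax and semantics}

Formulas are built from a finite set $\prop$ of propositions with three sets of operators: unary operators $\Ut\subseteq\{\neg,\lX,\lF,\lG\}$, binary temporal operators $\Bt\subseteq\{\lU,\lR,\lW,\lM\}$, and binary logical operators $\Bl$. The logical operators are the ten Boolean functions of two arguments that depend on both. Negation is available only if $\neg\in\Ut$.

The models are ultimately periodic words $uv^\omega$ over $2^{\prop}$, with the usual semantics, in which the future includes the present. In particular,
\[
\varphi\lW\psi\equiv(\varphi\lU\psi)\lor\lG\varphi,\qquad
\varphi\lR\psi\equiv\neg(\neg\varphi\lU\neg\psi),\qquad
\varphi\lM\psi\equiv\neg(\neg\varphi\lW\neg\psi).
\]
The \emph{size} $|\varphi|$ is the number of distinct subformulas of $\varphi$. A subformula is \emph{binary} if its outermost operator is. The \emph{graph} of $\varphi$ has the subformulas as nodes, and one edge from each node to each of its arguments (so two parallel edges from $\psi\bullet\psi$).

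\subsection{$\ATL$ and $\CTL$: syntax and semantics}

In $\ATL^\kappa$, each temporal operator carries a coalition $A\subseteq[\kappa]$, as in $\co A\lF$, and the pair counts as one operator. The models are concurrent game structures. They have a finite set $Q$ of labelled states, some of them initial, and an explicit table that gives the next state once every agent has chosen an action. A structure satisfies a formula if all its initial states do. $\CTL$ is $\ATL^1$, with $\exists=\co1$ and $\forall=\co\emptyset$. Its models are Kripke structures.

We view unary operators as maps on sets of states. Let $\Pre_A(S)$ be the set of states from which $A$ can force the next state into $S$. The semantics has the following standard description~\cite{AHK02}:
\begin{itemize}
\item $\co A\lX\,S=\Pre_A(S)$;
\item $\co A\lF\,S$ is the least $Z\supseteq S$ with $\Pre_A(Z)\subseteq Z$;
\item $\co A\lG\,S$ is the greatest $Z\subseteq S$ with $Z\subseteq\Pre_A(Z)$.
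\end{itemize}
These maps are monotone in $S$ and in $A$, and the last two are idempotent. All three fix $\emptyset$ and $Q$, so they are the identity on one-state structures.

A structure is \emph{turn-based} if each state has an owner, who alone chooses the successor. Kripke structures are turn-based. In a turn-based structure, $Q\setminus\Pre_A(S)=\Pre_{[\kappa]\setminus A}(Q\setminus S)$. Hence
\begin{equation}\label{eq:dual}
O\,\neg\varphi\equiv\neg\,\overline O\varphi
\end{equation}
for every unary temporal operator $O$. Here the \emph{dual} $\overline O$ is obtained by complementing the coalition and exchanging $\lF$ and $\lG$.

\subsection{Decision problems}

\begin{definition}
For a logic $\mathcal L$ and $n\in\mathbb N\cup\{\infty\}$, the problem $\mathcal L_\Learn(\Ut,\Bt,\Bl,n)$ is as follows.
\begin{itemize}
\item Input: a set $\prop$, a \emph{sample} of positive and negative models, and a bound $B$ in unary.
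\item Question: is there a formula of size at most $B$, with at most $n$ binary subformulas, that \emph{separates} the sample, i.e.\ accepts the positive models and rejects the negative ones?
\end{itemize}
\end{definition}

\begin{theorem}[Bordais, Neider and Roy]\label{thm:main}
Let $\kappa\ge1$, and let $\Ut,\Bt,\Bl$ be any sets of operators.
\begin{enumerate}
\item If $\Bt\cup\Bl\ne\emptyset$, then $\LTL_\Learn(\Ut,\Bt,\Bl,\infty)$ and $\ATL^\kappa_\Learn(\Ut,\Bt,\Bl,\infty)$ are $\NP$-complete.
\end{enumerate}
Moreover, for every $n\in\mathbb N$:
\begin{enumerate}
\setcounter{enumi}{1}
\item $\LTL_\Learn(\Ut,\emptyset,\Bl,n)$ is in $\msf L$.
\item If $\lX\notin\Ut$, then $\CTL_\Learn(\Ut,\emptyset,\Bl,n)$ is in $\NL$. It is $\NL$-complete if $\Ut$ contains $\lF$ or $\lG$.
\item If $\Ut$ is $\{\lF\}$ or $\{\lG\}$, then $\ATL^2_\Learn(\Ut,\emptyset,\Bl,n)$ is $\msf P$-complete.
\item $\ATL^\kappa_\Learn(\Ut,\emptyset,\Bl,n)$ is $\NP$-complete in each of the following cases:
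\begin{enumerate}
\item[(a)] $\lX\in\Ut$;
\item[(b)] $\lX\notin\Ut$, $\kappa\ge3$, and $\Ut$ contains $\lF$ or $\lG$;
\item[(c)] $\lX\notin\Ut$, $\kappa=2$, and $\Ut$ contains $\lF$ and $\lG$.
\end{enumerate}
\end{enumerate}
\end{theorem}

All these problems are in $\NP$. One guesses the graph of the formula and evaluates it in polynomial time by fixed-point iteration~\cite{AHK02,LMO08}. This remains true if $\kappa$ is part of the input.

Beyond this, we use three classical facts. First, $\NL$ is closed under complement~\cite{Imm88,Sze88}. Second, deciding whether a turn-based structure with one initial state satisfies $\co1\lF p$ is $\NL$-complete for one agent~\cite[Chapter~16]{Pap94} and $\msf P$-complete for two agents~\cite{Imm81}. Third, the following problem is $\NP$-hard. It is exact cover by 3-sets~\cite[Chapter~9]{Pap94}, with each element replaced by the set of triples that contain it.

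\begin{definition}[$\msf{Hit}$]
The input consists of integers $1\le k\le l$ and sets $C_1,\dots,C_{3k}\subseteq[l]$, such that each $j\in[l]$ lies in exactly three of the sets. The question is whether there is a \emph{hitting set} of size at most $k$, that is, a set $H\subseteq[l]$ that meets every $C_e$.
\end{definition}

Since $\sum_e|H\cap C_e|=3|H|$, such an $H$ has exactly $k$ elements and meets each $C_e$ \emph{exactly once}.

\section{Learning with unbounded binary operators is $\NP$-hard}
\label{sec:unbounded}

In this section we prove Item~1 of Theorem~\ref{thm:main}. Fix one allowed binary operator $\bullet$, and define
\[
f_0:=x_0,\qquad f_i:=x_i\bullet f_{i-1}.
\]

\subsection{Two useful lemmas}

The first lemma applies to all three logics.

\begin{lemma}\label{lem:count}
Suppose that the graph of $\varphi$ has $s$ propositions, $b$ binary nodes, and $d$ nodes with several incoming edges. Then $s+d\le b+1$. In particular $|\varphi|\ge2s-1$, and the graph is a tree if $s=b+1$.
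\end{lemma}
\begin{proof}
If there are $u$ unary nodes, there are $u+2b$ edges. Every node except the root receives an edge, and $d$ nodes receive a second one. So $u+2b\ge(s+u+b-1)+d$.
\end{proof}

The second lemma is all that we need to know about $\bullet$.

\begin{lemma}\label{lem:flip}
For every $r\ge0$ there are words $w_0,w_1$ and $w'_0,\dots,w'_r$ such that, for each $0\le i\le r$, the words $w_{i\bmod2}$ and $w'_i$ differ only on $x_i$, and $f_r$ accepts exactly one of them.
\end{lemma}
\begin{proof}
\emph{Logical operators.} We use constant words, that is, valuations. As $\bullet$ depends on both arguments, there are bits $c$ and $d$ with $c\bullet0\ne c\bullet1$ and $0\bullet d\ne1\bullet d$. The map $g(y):=c\bullet y$ is a bijection of $\{0,1\}$, so $g\circ g$ is the identity. Give $x_1,\dots,x_r$ the value $c$ in both $w_0$ and $w_1$. Give $x_0$ the value $g(d)$ in $w_0$ and the value $d$ in $w_1$. For $i\ge1$, the formula $f_{i-1}$ then has value $d$ in $w_{i\bmod2}$, so flipping $x_i$ flips $f_i$. Flipping $x_0$ also flips $f_0$. Each later step applies $g$, so $f_r$ flips as well.

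\emph{The operators $\lU$ and $\lW$.} Take $w_0=w_1=\{x_r\}\cdots\{x_1\}\{x_0\}\emptyset^\omega$. By induction, $f_j$ holds at the letter $\{x_j\}$, so $f_r$ accepts this word. Let $w'_i$ be obtained by emptying the letter $\{x_i\}$. Then $f_0$ fails at this letter and at all earlier ones. So does every $f_j$, by induction: since $x_j$ fails at the emptied letter, $f_{j-1}$ would have to hold there or earlier. Thus $f_r$ rejects $w'_i$.

\emph{The operators $\lR$ and $\lM$.} These are the duals of $\lU$ and $\lW$, so it suffices to complement every letter of the previous words.
\end{proof}

\subsection{The reduction}

The idea is to let the even-numbered arguments of $f_{2k-1}$ name one hitting set, and the odd-numbered arguments another.

\begin{definition}\label{def:red1}
Given an instance of $\msf{Hit}$, apply Lemma~\ref{lem:flip} with $r=2k-1$. Let
\[
\prop:=\{p_{i,j}\mid 0\le i\le r,\ j\in[l]\},\qquad B:=4k-1.
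\]
For $b\in\{0,1\}$ and $C\subseteq[l]$, define a word $v_{b,C}$ as follows. If $i\equiv b\pmod2$ and $j\in C$, then $p_{i,j}$ holds at the positions where $x_i$ holds in $w'_i$. Otherwise, it holds at the positions where $x_i$ holds in $w_b$.

For both values of $b$, the sample contains $v_{b,\emptyset}$, which is positive if $w_b\models f_r$ and negative otherwise. It also contains all the words $v_{b,C_e}$, in the opposite class.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item 1]
The sample can be computed in logarithmic space. Let $\{j_0,\dots,j_{k-1}\}$ be a hitting set. In $f_r$, replace each $x_i$ by $p_{i,j_{\lfloor i/2\rfloor}}$. The resulting formula has size $B$. On $v_{b,\emptyset}$, its propositions spell out $w_b$. The set $C_e$ is hit exactly once, so on $v_{b,C_e}$ they spell out $w'_i$ for some $i\equiv b\pmod 2$. By Lemma~\ref{lem:flip}, the formula separates the sample.

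Conversely, let $\varphi$ be a separating formula of size at most $B$, with any operators. By Lemma~\ref{lem:count}, it contains at most $2k$ propositions. So for some $b$, it contains at most $k$ propositions $p_{i,j}$ with $i\equiv b\pmod2$. Let $H$ be the set of their second indices. The words $v_{b,\emptyset}$ and $v_{b,C_e}$ differ only on propositions $p_{i,j}$ with $i\equiv b\pmod2$ and $j\in C_e$. As $\varphi$ distinguishes them, $H$ meets $C_e$.

Finally, a word $uv^\omega$ is a structure with $|u|+|v|$ states, each with a single successor. Coalitions are irrelevant on such structures. Erasing them, or inserting the same one everywhere, increases neither the size nor the number of binary subformulas. So $\LTL$ learning reduces to $\ATL^\kappa$ learning with the same parameters.
\end{proof}

\section{Learning with a bounded number of binary operators}
\label{sec:bounded}

From now on $\Bt=\emptyset$, and $n\in\mathbb N$ is fixed. A \emph{sequence} $\theta=O_1;\dots;O_m$ is a list of unary operators in the order in which they are applied, so $\theta(\varphi):=O_m\cdots O_1\varphi$. It is \emph{temporal} if it contains no negation. Two sequences are \emph{equivalent} if they define the same map on sets of states, in every model of the logic at hand.

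\subsection{Handling binary operators}

Two lemmas let us work with sequences only. The first is for upper bounds and the second for lower bounds.

\paragraph{Upper bounds.}
Since size counts shared subformulas once, rewriting must respect sharing. A \emph{program} defines $y_1,y_2,\dots$ by instructions of the forms
\[
y_i:=p,\qquad y_i:=y_j\bullet y_{j'},\qquad y_i:=\theta(y_j),\qquad\text{where } j,j'<i,
\]
and it denotes the last formula defined. An instruction of the first two forms costs $1$, and one of the third form costs the length of $\theta$. A set $\Theta$ of sequences over $\Ut$ is \emph{complete} if every sequence over $\Ut$ is equivalent to a member of $\Theta$ that is not longer.

\begin{lemma}\label{lem:program}
Let $\Theta$ be complete. An instance is positive if and only if its sample is separated by a \emph{candidate}: a program of cost at most $B$, with at most $4n+2$ instructions, at most $n$ of them binary, and with all its sequences in $\Theta$.
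\end{lemma}
\begin{proof}
A candidate denotes a formula of size at most $B$ with at most $n$ binary subformulas.

Conversely, let $\varphi$ be a solution. In its graph, mark the root, the propositions, the nodes with several incoming edges, the binary nodes, and their arguments. By Lemma~\ref{lem:count}, at most $1+(n+1)+3n$ nodes are marked. Each unmarked node is unary and has a unique parent, which is unary. Write one instruction per marked node. For a unary one, $\theta$ collects the operators on the path down to the next marked node. Each node is paid for once, so the cost is $|\varphi|$. Now replace each sequence by an equivalent member of $\Theta$ that is not longer.
\end{proof}

In our three applications, a member of $\Theta$ is given by its length and a constant amount of further data. A candidate is then described by constantly many propositions and integers up to $B$. So \emph{the candidates can be enumerated in logarithmic space}, and it only remains to evaluate them.

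\paragraph{Lower bounds.}
A sample is \emph{simple} if it consists of turn-based structures over a single proposition $p$, each with one initial state. A sequence $\theta$ accepts a structure, or separates a sample, if $\theta(p)$ does.

\begin{lemma}\label{lem:pad}
From a simple sample $\mathcal S$ and an integer $m$ in unary, one can compute in logarithmic space an instance of $\ATL^\kappa_\Learn(\Ut,\emptyset,\Bl,n)$ with the following properties.
\begin{enumerate}
\item[(i)] If a temporal sequence over $\Ut$ of length at most $m$ separates $\mathcal S$, then the instance is positive.
\item[(ii)] If the instance is positive, then $\mathcal S$ is separated by a temporal sequence of length at most $m$, made of allowed operators and their duals.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Bl=\emptyset$, we may take $n=0$. Otherwise, fix $\bullet\in\Bl$. Let $f$ be the formula $f_n$ of Section~\ref{sec:unbounded}, with $x_0=p$. By the proof of Lemma~\ref{lem:flip}, the Boolean function $f$ depends on all its $n+1$ variables, and $f(p,c,\dots,c)=p\oplus\varepsilon$ for some bits $c$ and $\varepsilon$. To \emph{pad} a structure is to give $x_1,\dots,x_n$ the value $c$ in all its states. The instance has the bound $B:=m+2n+1$ and the following examples:
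\begin{itemize}
\item the padded structures of $\mathcal S$, with the two classes exchanged if $\varepsilon=1$;
\item all $2^{n+1}$ one-state structures over $\{p,x_1,\dots,x_n\}$, classified by $f$.
\end{itemize}

(i) Substitute $\theta(p)$ for $p$ in $f$. The result has size at most $B$ and $n$ binary subformulas. It agrees with $\theta(p)\oplus\varepsilon$ on padded structures, and with $f$ on one-state structures.

(ii) A solution $\varphi$ agrees with $f$ on one-state structures, so it contains all $n+1$ propositions. By Lemma~\ref{lem:count}, it has exactly $n$ binary nodes and its graph is a tree. This leaves at most $m$ unary nodes.

Follow the branch from $p$ to the root. At a binary node, the other argument does not contain $p$, so it has the same value in all states of all padded structures. On these structures, the node therefore acts as the identity, as a negation, or as a constant. It is not a constant, because $\varphi$ distinguishes the two padded one-state structures. Move all negations to the root with~\eqref{eq:dual}. On padded turn-based structures we obtain $\varphi\equiv\theta(p)\oplus\varepsilon'$, where $\theta$ has the form required in (ii). The one-state structures show that $\varepsilon'=\varepsilon$. Hence $\theta$ separates $\mathcal S$.
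\end{proof}

\begin{observation}\label{obs:dual}
Let $\overline{\mathcal S}$ be obtained from a simple sample $\mathcal S$ by complementing $p$ and exchanging the two classes. By~\eqref{eq:dual}, a temporal sequence separates $\mathcal S$ if and only if the sequence of its duals separates $\overline{\mathcal S}$. Hence a reduction through Lemma~\ref{lem:pad} that uses only $\lF$ in (i), and tolerates both $\lF$ and $\lG$ in (ii), also works with $\lG$ in place of $\lF$.
\end{observation}

\subsection{$\LTL$ learning}

Both Item~2 and Item~3 rest on the following lemma.

\begin{lemma}\label{lem:finite}
Up to equivalence, there are finitely many $\CTL$ sequences without $\lX$. So there is a finite complete set for every $\Ut\subseteq\{\neg,\lF,\lG\}$, both in $\CTL$ and in $\LTL$.
\end{lemma}
\begin{proof}
By~\eqref{eq:dual}, it suffices to count temporal sequences. Their four operators are monotone and idempotent, and they form a chain under pointwise inclusion:
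\[
\forall\lG\le\exists\lG\le\forall\lF\le\exists\lF .
\]
Let $a\le z$ be two of them, and let $v$ be a product of $t$ operators that lie between $a$ and $z$. Then
\[
az=a\,a^t z\le a\,v\,z\le a\,z^t z=az .
\]
So $avz=az$, and symmetrically $zva=za$.

Consider a sequence that is shortest in its class; so are then all its factors. If it uses only one operator, it has length at most $1$. Otherwise, let $a$ and $z$ be the least and greatest operators that it uses, and fix an occurrence of $z$. By the two identities, every occurrence of $a$ is adjacent to this one. So $a$ occurs at most twice, and cuts the sequence into at most three factors that use fewer distinct operators. By induction on the number of distinct operators, the length is bounded by a constant.

To get a complete set, choose a shortest sequence over $\Ut$ in each class that contains one. This also works for $\LTL$, since words are Kripke structures.
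\end{proof}

\begin{proposition}\label{prop:L}
$\LTL_\Learn(\Ut,\emptyset,\Bl,n)$ is in $\msf L$.
\end{proposition}
\begin{proof}
On words, $\lX$ commutes with $\neg$, $\lF$ and $\lG$. So the sequences $\lX^j;\theta$ form a complete set, where $\theta$ ranges over a finite complete set for $\Ut\setminus\{\lX\}$, and $j=0$ if $\lX\notin\Ut$. If $\lX^j$ counts as one operator, every candidate has constant depth. Evaluate it recursively on $uv^\omega$: for $\lX^j$, advance $j$ steps, and for $\lF$ or $\lG$, scan $|u|+|v|$ positions starting with the current one. Each level of the recursion stores a position and a counter.
\end{proof}

\subsection{$\CTL$ and $\ATL$ learning: the tractable cases}

\begin{proposition}\label{prop:NL}
If $\lX\notin\Ut$, then $\CTL_\Learn(\Ut,\emptyset,\Bl,n)$ is in $\NL$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:finite}, the candidates have finitely many shapes, up to the choice of propositions. For each shape, satisfaction at a given state is in $\NL$, by induction on the shape. For $\exists\lF\psi$, guess a path to a state that satisfies $\psi$. For $\exists\lG\psi$, guess a path of $|Q|+1$ states that all satisfy $\psi$. The other operators follow from~\eqref{eq:dual} and the closure of $\NL$ under Boolean operations. It remains to loop over the candidates, the examples and their initial states.
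\end{proof}

\begin{proposition}\label{prop:P}
If $\Ut$ is $\{\lF\}$ or $\{\lG\}$, then $\ATL^2_\Learn(\Ut,\emptyset,\Bl,n)$ is in $\msf P$.
\end{proposition}
\begin{proof}
Let $A\subseteq A'$, and put $a:=\co A\lF$ and $z:=\co{A'}\lF$. From $\mathrm{id}\le a\le z$ we get $z\le az\le zz=z$, and likewise $za=z$. For the corresponding $\lG$ operators we have $a\le z\le\mathrm{id}$, which gives $az=za=a$. So in a shortest sequence, adjacent coalitions are incomparable. Hence the sequences that have length at most $1$, or that alternate between $\{1\}$ and $\{2\}$, form a complete set. Each candidate can be evaluated in polynomial time.
\end{proof}

\begin{proposition}\label{prop:reach}
If $\lX\notin\Ut$ and $\Ut$ contains $\lF$ or $\lG$, then $\ATL^\kappa_\Learn(\Ut,\emptyset,\Bl,n)$ is $\NL$-hard for $\kappa=1$ and $\msf P$-hard for $\kappa=2$.
\end{proposition}
\begin{proof}
We reduce from the question whether $T\models\co1\lF p$. Let $T$ be the only positive example, and let $m:=1$. If $\kappa=2$, add one negative example: an unlabelled initial state, where Agent~2 may either loop or move to a sink labelled $p$.

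If $T\models\co1\lF p$, then $\co1\lF$ separates this sample. Conversely, a separating temporal sequence $\theta$ of length at most $1$ and without $\lX$ is empty, or is $\co A\lG$, or is $\co A\lF$ with $A\subseteq\{1\}$. In each case $\theta(p)$ implies $\co1\lF p$. Now apply Lemma~\ref{lem:pad} and Observation~\ref{obs:dual}.
\end{proof}

\subsection{$\CTL$ and $\ATL$ learning: the $\NP$-hard cases}
\label{sec:hard}

We turn to Item~5, and treat the cases (a), (b) and (c) together. By Observation~\ref{obs:dual}, we may assume that $\lF\in\Ut$ in case (b).

\paragraph{Overview of the reduction.}
The examples are paths made of easy cells $\sigma$ and hard cells $\tau$. The intended sequence consists of $l$ blocks, each of which pushes the truth of the formula across at most one cell. A strong block crosses both kinds of cell, and a weak block crosses only $\sigma$. The positions of the weak blocks form the hitting set.

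\paragraph{Formal definitions and proofs.}

\begin{definition}
A string $u_1\cdots u_r$ over $\{\circ,1,2,3,\hat2\}$ denotes a turn-based structure, called a \emph{line}, with states $0,\dots,r$ and an unlabelled sink $\bot$. State $r$ is initial. State $0$ is a sink, and is the only state labelled $p$. Each state $i\ge1$ has an edge to $i-1$. Moreover:
\begin{itemize}
\item if $u_i=\circ$, then $i$ has no other edge;
\item if $u_i\in\{1,2,3\}$, then $i$ has a self-loop and is owned by Agent $u_i$;
\item if $u_i=\hat2$, then $i$ has a self-loop and an edge to $\bot$, and is owned by Agent 2.
\end{itemize}
A coalition \emph{controls} the state $i\in[r]$ if $u_i=\circ$ or if it contains the owner of $i$. The \emph{height} of a temporal sequence $\theta$ is the largest state that satisfies $\theta(p)$.
\end{definition}

State $0$ always satisfies $\theta(p)$, and $\bot$ never does. The sequence $\theta$ accepts the line exactly when its height is $r$.

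\begin{lemma}\label{lem:height}
Appending an operator to a temporal sequence changes its height $h$ as follows.
\begin{itemize}
\item On any line, $\co A\lF$ increments $h$ for as long as $A$ controls $h+1$.
\item On a line without $\hat2$, the operator $\co A\lX$ increments $h$ once if $A$ controls $h+1$, and otherwise leaves it unchanged. The operator $\co A\lG$ leaves $h$ unchanged.
\end{itemize}
\end{lemma}
\begin{proof}
Let $S$ be the current set of states. A state above $h$ lies in $\Pre_A(S)$ exactly when it is $h+1$ and $A$ controls it. Iterating gives the rule for $\lF$. On a line without $\hat2$, we have $S=\{0,\dots,h\}$ by induction. This set is closed under successors, so $S\subseteq\Pre_A(S)$. This gives the other two rules.
\end{proof}

The cells, the blocks and the length bound $m$ are as follows.
\[
\begin{array}{c|cc|ll|c}
\text{case}&\sigma&\tau&\text{strong block}&\text{weak block}&m\\ \hline
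\text{(a)}&\circ&1&\co1\lX&\co\emptyset\lX&l\\
\text{(b)}&21&31&\co{2,3}\lF\,;\,\co1\lF&\co2\lF\,;\,\co1\lF&2l\\
\text{(c)}&21&\hat21&\co2\lF\,;\,\co1\lF&\co2\lF\,;\,\co1\lG\,;\,\co1\lF&2l+k
\end{array}
\]

\begin{definition}\label{def:red2}
Consider an instance of $\msf{Hit}$. For $C\subseteq[l]$, let $u_C$ be the line of $l$ cells whose $j$-th cell is $\tau$ if $j\in C$, and $\sigma$ otherwise. The sample $\mathcal S$ consists of:
\begin{itemize}
\item the positive lines $\sigma^l$ and $\tau^{l-k}$;
\item the negative lines $\sigma^{l+1}$ and $\tau^{l+1}$, and $u_{C_e}$ for every $e$.
\end{itemize}
In case (c) we add a positive structure $D$. Its initial state is labelled $p$, and there Agent~1 may either loop or move to an unlabelled sink.
\end{definition}

A temporal sequence without $\lX$ accepts $D$ exactly when all its $\lG$ operators have Agent~1 in their coalition. Indeed, the other $\lG$ operators produce the empty set, which then stays empty.

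For $H\subseteq[l]$, let $\theta_H$ be the sequence of $l$ blocks whose $j$-th block is weak exactly when $j\in H$.

\begin{lemma}\label{lem:blocks}
The sequence $\theta_H$ separates $\mathcal S$ if and only if $H$ is a hitting set of size at most $k$.
\end{lemma}
\begin{proof}
Suppose that the height is $0$ or is at the end of a cell. We claim that a block moves it to the end of the next cell, except that it stays put if there is no next cell, or if the block is weak and the next cell is $\tau$.

This is immediate from Lemma~\ref{lem:height}, except for the weak block of case (c). There, let the height be $h$. The operator $\co2\lF$ adds the state $h+1$, if it exists. Then $\co1\lG$ keeps $h$, where Agent~1 can loop, and it keeps $h+1$ exactly when that state has no edge to $\bot$. Finally, $\co1\lF$ reaches $h+2$ if $h+1$ was kept, and otherwise leaves the height at $h$. This proves the claim.

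So $\theta_H$ accepts $\sigma^l$ and rejects $\sigma^{l+1}$ and $\tau^{l+1}$. In case (c) it also accepts $D$. It accepts $\tau^{l-k}$ exactly when it has at least $l-k$ strong blocks, that is, when $|H|\le k$. It accepts $u_C$ exactly when the $j$-th block crosses the $j$-th cell for every $j$, that is, when $H\cap C=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:sound}
Let $\theta$ be a temporal sequence of length at most $m$, without $\lX$ in cases (b) and (c). If $\theta$ separates $\mathcal S$, then there is a hitting set of size at most $k$.
\end{lemma}
\begin{proof}
On lines without $\hat2$, the height never decreases.

\emph{Case (a).} An $\lF$ operator would make $\theta$ accept $\sigma^{l+1}$, so there is none. To accept $\sigma^l$, the sequence must then consist of exactly $l$ operators $\co A\lX$. Only the membership of Agent~1 in $A$ matters. So $\theta$ acts on $\mathcal S$ as some $\theta_H$, and Lemma~\ref{lem:blocks} applies.

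\emph{Case (b).} No $\lF$ operator has a coalition that includes $\{1,2\}$ or $\{1,3\}$, or else $\theta$ would accept $\sigma^{l+1}$ or $\tau^{l+1}$. So each operator raises the height on $\sigma^l$ by at most one. To accept $\sigma^l$, the sequence must consist of exactly $2l$ operators $\co A\lF$, whose coalitions contain Agent~2 and Agent~1 in turn. Agents beyond the third are irrelevant. Again $\theta$ acts on $\mathcal S$ as some $\theta_H$.

\emph{Case (c).} As in case (b), each operator raises the height on $\sigma^l$ by at most one. For $i\in[2l]$, let $O_i$ be the operator of $\theta$ that raises it to $i$. This is an $\lF$ operator whose coalition contains the owner of $i$. Put
\[
H:=\{j\in[l]\mid\text{some $\lG$ operator occurs between $O_{2j-1}$ and $O_{2j}$}\}.
\]
The length bound gives $|H|\le k$. We show that $H$ is a hitting set, without using that bound again.

Suppose that $H\cap C_e=\emptyset$, and apply $\theta$ on $u_{C_e}$. The $\lF$ operators remove no state. The $\lG$ operators remove no even state, because $\theta$ accepts $D$ and Agent~1 can loop on even states. We check by induction on $j$ that state $2j$ is present from $O_{2j}$ on. Since $2j-2$ is present, $2j-1$ is present after $O_{2j-1}$. It is not removed before $O_{2j}$: either $j\notin H$ and no $\lG$ intervenes, or $j\notin C_e$ and its only successors are itself and $2j-2$. So $2j$ is present after $O_{2j}$. For $j=l$, this says that $\theta$ accepts the negative example $u_{C_e}$, a contradiction.
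\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Items 2 to 5]
Items 2, 3 and 4 follow from Propositions~\ref{prop:L} to~\ref{prop:reach}. For Item~5, the sample $\mathcal S$ is simple and can be computed in logarithmic space. If $|H|\le k$, then $\theta_H$ is a sequence over $\Ut$ of length at most $m$. By Lemmas~\ref{lem:blocks} and~\ref{lem:sound}, the instance that Lemma~\ref{lem:pad} builds from $\mathcal S$ and $m$ is therefore positive exactly when the instance of $\msf{Hit}$ is.
\end{proof}

\subsection{$\ATL$ learning with two agents, one temporal operator and negation}
\label{sec:neg}

The following result is not part of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:neg}
If $\Ut$ is $\{\lF,\neg\}$ or $\{\lG,\neg\}$, then $\ATL^2_\Learn(\Ut,\emptyset,\Bl,n)$ is $\NP$-complete.
\end{proposition}
\begin{proof}
We treat $\{\lF,\neg\}$; the other case is symmetric, using $\overline{\mathcal S}$. Take $n+1$ disjoint copies of an instance of $\msf{Hit}$, so that the parameters become $l':=(n+1)l$ and $k':=(n+1)k$. Apply Lemma~\ref{lem:pad} to the sample of case (c), with $m:=2l'+3k'$.

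If the original instance is positive, the copies have a hitting set $H$ of size $k'$. In $\theta_H$, replace each $\co1\lG$ by $\neg\,;\co2\lF\,;\neg$. The new sequence has length $m$ and agrees with $\theta_H$ on turn-based structures. So the proof of Lemma~\ref{lem:pad}(i) gives a solution.

Conversely, take a solution. In the proof of Lemma~\ref{lem:pad}(ii), the branch from $p$ to the root acts as a sequence of at most $m+n$ negations and $\lF$ operators. When the negations are moved to the root, an operator becomes a $\lG$ exactly when an odd number of negations precede it. Let $H$ be the hitting set that the proof of Lemma~\ref{lem:sound} extracts from the resulting sequence. For each $j\in H$, the stretch of the branch between $O_{2j-1}$ and $O_{2j}$ contains at least one temporal operator and two negations. Hence $2l'+3|H|\le m+n$, and so $|H|<(n+1)(k+1)$. One of the copies thus has a hitting set of size at most $k$.
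\end{proof}

\section{Conclusion and future work}

The classification of~\cite{BNR24} follows from two reductions for $\NP$-hardness, one reduction from reachability, and one enumeration of normal forms. Together with Proposition~\ref{prop:neg}, it now covers, for a bounded number of binary logical operators, every number of agents and every set $\Ut$ that contains a temporal operator.

Our arguments leave two variants untouched. The upper bounds use that $B$ is written in unary, and Lemma~\ref{lem:pad} uses that the binary operators are logical. It would be interesting to know whether equally short proofs exist for a bound written in binary, or for a bounded number of binary temporal operators.

\begin{thebibliography}{99}

\bibitem{AHK02} R.~Alur, T.~A.~Henzinger, O.~Kupferman. Alternating-time temporal logic. \emph{Journal of the ACM} 49(5):672--713, 2002.

\bibitem{Banakh} T.~Banakh, O.~Chervak, T.~Martynyuk, M.~Pylypovych, A.~Ravsky, M.~Simkiv. Kuratowski monoids of $n$-topological spaces. arXiv:1508.07703, 2015.

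\bibitem{BMT78} E.~R.~Berlekamp, R.~J.~McEliece, H.~C.~A.~van Tilborg. On the inherent intractability of certain coding problems. \emph{IEEE Transactions on Information Theory} 24(3):384--386, 1978.

\bibitem{BNR24} B.~Bordais, D.~Neider, R.~Roy. The complexity of learning temporal properties. arXiv:2408.04486, 2024.

\bibitem{BNR25} B.~Bordais, D.~Neider, R.~Roy. The complexity of learning LTL, CTL and ATL formulas. In \emph{STACS 2025}, LIPIcs 327, article 19, 2025.

\bibitem{FL21} N.~Fijalkow, G.~Lagarde. The complexity of learning linear temporal formulas from examples. In \emph{ICGI 2021}, PMLR 153:237--250, 2021.

\bibitem{FJV25} M.~Funk, J.~C.~Jung, T.~Voellmer. SAT-based bounded fitting for the description logic $\mathcal{ALC}$. arXiv:2507.21752, 2025.

\bibitem{Imm81} N.~Immerman. Number of quantifiers is better than number of tape cells. \emph{Journal of Computer and System Sciences} 22(3):384--406, 1981.

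\bibitem{Imm88} N.~Immerman. Nondeterministic space is closed under complementation. \emph{SIAM Journal on Computing} 17(5):935--938, 1988.

\bibitem{LT13} A.~Lagoutte, S.~Tavenas. The complexity of Shortest Common Supersequence for inputs with no identical consecutive letters. arXiv:1309.0422, 2013.

\bibitem{LMO08} F.~Laroussinie, N.~Markey, G.~Oreiby. On the expressiveness and complexity of ATL. \emph{Logical Methods in Computer Science} 4(2:7), 2008.

\bibitem{MFL} C.~Mascle, N.~Fijalkow, G.~Lagarde. Learning temporal formulas from examples is hard. arXiv:2312.16336.

\bibitem{Pap94} C.~H.~Papadimitriou. \emph{Computational Complexity}. Addison-Wesley, 1994.

\bibitem{Sze88} R.~Szelepcs\'enyi. The method of forced enumeration for nondeterministic automata. \emph{Acta Informatica} 26(3):279--284, 1988.

\end{thebibliography}
\end{document}
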